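\documentclass[a4paper]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\nD}{\nabla^{\mathcal{D}}}
\newcommand{\nE}{\nabla^{E}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\Lie}{\mathcal{L}}

\title[Nearly Sasakian manifolds and conformal Killing forms]{On nearly Sasakian manifolds and conformal Killing fundamental forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Riemannian almost contact metric manifold of dimension greater than seven whose fundamental $2$-form is conformal Killing is either nearly cosymplectic or homothetic to a Sasakian manifold. In dimension seven there is exactly one further family. We determine it locally and find compact members on $S^7$ and $S^6\times S^1$. Moreover, we describe the nearly Sasakian manifolds of dimension greater than five in every signature $(2p+1,2q)$. They are all Sasakian if and only if $p\leq1$ or $q\leq2$.
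\end{abstract}

\maketitle

\section{Introduction}
An almost Hermitian manifold $(M,J,g)$ is nearly K\"ahler when its fundamental $2$-form is a Killing form, that is, when
\[(\nabla_XJ)X=0\]
for all $X$. One may ask only that this form be conformal Killing, but Semmelmann showed in \cite{Semmelmann} that no new manifolds arise in this way.

In odd dimension the two requirements are different. An almost contact metric structure $(\phi,\xi,\eta,g)$ has conformal Killing fundamental form when there is a vector field $V$ such that
\begin{equation}\label{CK}
(\nabla_X\phi)X=g(X,X)V-g(V,X)X
\end{equation}
for all $X$. The Killing case $V=0$ defines the nearly cosymplectic manifolds. The case $V=\xi$, namely
\begin{equation}\label{NS}
(\nabla_X\phi)X=g(X,X)\xi-\eta(X)X,
\end{equation}
defines the nearly Sasakian manifolds of Blair, Showers and Yano \cite{BSY}.

The basic identities of nearly Sasakian geometry are due to Olszak \cite{Olszak}, and Cappelletti-Montano and Dileo \cite{CD} described the $5$-dimensional case by means of Sasaki-Einstein structures. De Nicola, Dileo and Yudin \cite{DDY} then proved that in dimension greater than five a Riemannian nearly Sasakian manifold is Sasakian. A second proof was given in \cite{CDDY}. There many of the identities are established for pseudo-Riemannian metrics, but positivity of the metric is still used, for instance to show that $\eta$ is a contact form and to diagonalize $(\nabla\xi)^2$. Rovenski \cite{Rovenski} obtained a version of the theorem for weak almost contact metric structures, under supplementary hypotheses.

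In this paper we remove, in turn, two assumptions of the theorem of \cite{DDY}: the positivity of $g$ and the equality $V=\xi$. In both cases we find exactly how far the conclusion survives.

First, let $M$ be nearly Sasakian, of signature $(2p+1,2q)$ and dimension greater than five. We show that $\phi_0=-\nabla\xi$ is always a Sasakian structure for the same metric. The possible differences $\phi-\phi_0$ correspond bijectively to the parallel $3$-forms of type $(3,0)+(0,3)$ with isotropic support on the pseudo-K\"ahler cone (Theorem~\ref{cone}). It follows that nearly Sasakian implies Sasakian if and only if
\[p\leq1\quad\text{or}\quad q\leq2\]
(Theorem~\ref{signature}). Thus the implication holds for Lorentzian metrics, and for all metrics in dimensions $7$ and $9$, while it fails in every odd dimension from $11$ on. Three-forms with isotropic support were used by Cort\'es and Sch\"afer \cite{CS} to classify flat nearly pseudo-K\"ahler manifolds, and our counterexamples are odd-dimensional analogues of their manifolds.

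Second, let $M$ be Riemannian and connected, of dimension greater than five, and assume only \eqref{CK}. We prove that $M$ is nearly cosymplectic or homothetic to a Sasakian manifold, with a single family of exceptions (Theorem~\ref{main}). The exceptions have dimension seven. On a dense open set they are locally homothetic to doubly warped products
\[dt^2+s(t)^2g_N+r(t)^2d\tau^2,\]
where $N$ is a Sasaki-Einstein $5$-manifold and $s$, $r$ are Jacobi elliptic functions. Some of them close up to structures on $S^7$ and $S^6\times S^1$ (Proposition~\ref{compact}). As an application we obtain a rigidity theorem for nearly trans-Sasakian manifolds (Corollary~\ref{trans}). The proofs do not use the theorem of \cite{DDY}, which is the case $q=0$ of Theorem~\ref{signature}.

\section{Definitions and known results}

Let $M$ have dimension $2n+1\geq5$. By an \emph{almost contact metric structure} we mean a quadruple $(\phi,\xi,\eta,g)$ in which $g$ is a pseudo-Riemannian metric, $\phi$ is a skew-symmetric endomorphism, and
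\[g(\xi,\xi)=1,\qquad \eta=g(\xi,\cdot),\qquad \phi^2=-I+\eta\otimes\xi.\]
Then $g$ has $2p+1$ positive and $2q$ negative directions, with $p+q=n$. A timelike $\xi$ is reduced to this case by replacing $(\phi,g)$ with $(-\phi,-g)$. We put $\omega=g(\phi\,\cdot,\cdot)$, which is the fundamental form up to sign. The structure is \emph{Sasakian} if
\[(\nabla_X\phi)Y=g(X,Y)\xi-\eta(Y)X.\]
A \emph{homothety} replaces the structure by $(\phi,\rho^{-1}\xi,\rho\eta,\rho^2g)$, with $\rho\neq0$ constant. It preserves the class \eqref{CK}. We write $\mathfrak S$ for a cyclic sum, and we use the convention in which $d\omega(X,Y,Z)=\mathfrak S\,(\nabla_X\omega)(Y,Z)$ and $(\eta\wedge\omega)(X,Y,Z)=\mathfrak S\,\eta(X)\omega(Y,Z)$.

Vectors in $\D=\mathrm{Ker}(\eta)$ are called \emph{horizontal}, and so are tensors which vanish when one argument is $\xi$. We denote by $\nD$ the connection obtained by projecting $\nabla$ onto $\D$. All tensors are extended complex linearly. The letters $a,b,c,e$ always denote elements of the $i$-eigenbundle $\D^{1,0}$ of $\phi$, so that $\bar c,\bar e\in\D^{0,1}$. The metric vanishes on each of these two bundles and puts them in duality.

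For a $3$-form $\psi$ we define skew-symmetric endomorphisms $\psi_X$ by $g(\psi_XY,Z)=\psi(X,Y,Z)$. A horizontal $3$-form $\psi$ has type $(3,0)+(0,3)$ if it vanishes whenever two of its arguments have opposite types. Equivalently, every $\psi_X$ anticommutes with $\phi$, and in this case $\psi_{\phi X}=-\phi\psi_X$.

We shall use the standard fact that the wedge product with a $2$-form of rank at least $4$ is injective on $1$-forms, and that the wedge product with a nondegenerate $2$-form in dimension at least $6$ is injective on $2$-forms. The idea of bounding the dimension by means of the latter fact is taken from \cite{DDY}.

The \emph{cone} over $M$ is $\widehat M=\mathbb R_+\times M$ with the metric $\hat g=dr^2+r^2g$. If $\zeta=r\partial_r$ and $X,Y$ are vector fields on $M$, then
\begin{equation}\label{coneLC}
\hn_XY=\nabla_XY-g(X,Y)\zeta,\qquad \hn_X\zeta=\hn_\zeta X=X,\qquad \hn_\zeta\zeta=\zeta.
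\end{equation}
If $(\phi_0,\xi,\eta,g)$ is Sasakian, the cone is pseudo-K\"ahler for the complex structure given by $JX=\phi_0X+\eta(X)\zeta$ and $J\zeta=-\xi$.

Finally, an $SU(2)$-structure on a Riemannian $5$-manifold $(N,g_N)$ consists of a unit vector field $\xi_N$, with dual form $\sigma$, and of anticommuting orthogonal complex structures $J_1$, $J_2$, $J_3=J_1J_2$ on $E=\mathrm{Ker}(\sigma)$. We put $J_i\xi_N=0$ and $\omega_i=g_N(J_i\cdot,\cdot)$. The structure is called \emph{Sasaki-Einstein} if
\begin{equation}\label{SE}
d\sigma=2\omega_1,\qquad d\omega_2=-3\sigma\wedge\omega_3,\qquad d\omega_3=3\sigma\wedge\omega_2.
\end{equation}
In this case $g_N$ is a Sasaki-Einstein metric and, if $\nE$ is the Levi-Civita connection projected onto $E$,
\begin{equation}\label{SEcov}
\nabla\xi_N=J_1,\qquad \nE J_1=0,\qquad \nE J_2=-\sigma\otimes J_3,\qquad \nE J_3=\sigma\otimes J_2.
\end{equation}
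See \cite[Section 4]{CD} and \cite[Section 3]{CDN}, where our $(J_3,J_2,-J_1)$ is the ordered triple of structure endomorphisms.

\section{Conformal Killing fundamental forms}
Throughout this section the signature is arbitrary and \eqref{CK} is assumed. We put
\[k=\nabla_\xi\phi,\qquad h=-\phi k,\qquad A=\nabla\xi,\qquad H=g(h\,\cdot,\cdot),\qquad K=g(k\,\cdot,\cdot).\]
For $V=\xi$, most identities in the first two propositions are known from \cite{BSY,Olszak,CDDY}.

\begin{proposition}\label{basic}
We have $V=\alpha\xi$ for a function $\alpha$ with $\xi(\alpha)=0$. The operators $h$ and $k=\phi h$ are skew-symmetric, annihilate $\xi$ and anticommute with $\phi$. The vector field $\xi$ is Killing, and
\begin{equation}\label{first}
A=-\alpha\phi+h,\qquad \Lie_\xi\phi=3k,\qquad \nabla_\xi A=0,\qquad \nabla_\xi k=-Ak.
\end{equation}
There is a horizontal $3$-form $\psi$ of type $(3,0)+(0,3)$ such that $\nD_X\phi=\psi_X$ for $X\in\D$, and
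\begin{equation}\label{exterior}
d\eta=2(H-\alpha\omega),\qquad d\omega=3(\psi+\eta\wedge K).
\end{equation}
\end{proposition}
\begin{proof}
Equation \eqref{CK} says that
\[T(X,Y,Z)=g((\nabla_X\phi)Y,Z)-g(X,Y)g(V,Z)+g(V,Y)g(X,Z)\]
is a $3$-form. Since $(\nabla_X\phi)a=(i-\phi)\nabla_Xa$, for every $X$ we have
\begin{equation}\label{mixed}
g((\nabla_X\phi)a,\bar c)=0.
\end{equation}
Taking $X=a$ gives $g(V,a)g(a,\bar c)=0$, so $V=\alpha\xi$. Hence $i_\xi T=K$, and $T=\psi+\eta\wedge K$, where $\psi$ is horizontal and $\psi_X=\nD_X\phi$. By \eqref{mixed}, $\psi$ has type $(3,0)+(0,3)$ and $k$ anticommutes with $\phi$. The algebraic properties of $h$ follow. Next,
\[-\phi\nabla_X\xi=(\nabla_X\phi)\xi=-kX-\alpha(X-\eta(X)\xi),\]
and applying $\phi$ we find $A=-\alpha\phi+h$. So $\xi$ is Killing, and \eqref{exterior} holds because $d\omega=3T$.

For any endomorphism $S$ one has $\Lie_\xi S=\nabla_\xi S-[A,S]$. This gives $\Lie_\xi\phi=3k$. As $\xi$ is Killing, $\Lie_\xi A=0$. Therefore $\nabla_\xi A=0$ and $\Lie_\xi h=\xi(\alpha)\phi+3\alpha k$. Apply $\Lie_\xi$ to $h\phi+\phi h=0$. Since $k$ anticommutes with $\phi$ and $h$, what remains is $2\xi(\alpha)\phi^2=0$, so $\xi(\alpha)=0$. Finally,
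\begin{equation}\label{Ak}
Ak=-kA=\alpha h-\phi h^2,
\end{equation}
so that $\Lie_\xi k=3kh+3\alpha\phi k=-3Ak$ and $\nabla_\xi k=-3Ak+[A,k]=-Ak$.
\end{proof}

A homothety changes $\alpha$ into $\alpha/\rho$ and $A$ into $A/\rho$. We introduce the horizontal vector fields
\[v=\mathrm{grad}\,\alpha,\qquad w=\phi v.\]

\begin{proposition}\label{derivatives}
For all $X,Y\in\D$,
\begin{align}
\psi_XkY&=g(X,Y)w-g(\phi X,Y)v-g(w,X)Y-g(v,X)\phi Y,\label{F1}\\
(\nD_Xk)Y&=\alpha\phi\psi_XY-g(w,X)\phi Y+g(w,Y)\phi X-g(\phi X,Y)w,\label{F2}\\
(\nD_XA)Y&=g(w,Y)X-g(X,Y)w.\label{F3}
\end{align}
\end{proposition}
\begin{proof}
The flow of $\xi$ preserves $g$ and $\D$, hence also $\nD$. Applying $\Lie_\xi$ to $\nD_X\phi=\psi_X$, we obtain $\nD_Xk=\chi_X$ for $X\in\D$, where $\chi=\frac13\Lie_\xi\psi$ is a horizontal $3$-form. Differentiating $k\phi+\phi k=0$ gives $\chi_X\phi+\phi\chi_X=-k\psi_X-\psi_Xk$. The operator $k$ exchanges the two types, so this implies
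\[2i\chi(a,b,\bar c)=P,\qquad\text{where } P=\psi(a,b,k\bar c).\]
From $A=-\alpha\phi-\phi k$ we get
\begin{equation}\label{DA}
\begin{split}
g((\nD_XA)Y,Z)={}&-X(\alpha)\omega(Y,Z)-\alpha\psi(X,Y,Z)\\
&-\psi(X,kY,Z)+\chi(X,Y,\phi Z).
\end{split}
\end{equation}
The cyclic sum of \eqref{DA} vanishes, because $d\eta=2g(A\cdot,\cdot)$ is closed. On $(a,b,c)$ this yields $\chi(a,b,c)=-i\alpha\psi(a,b,c)$. On $(a,b,\bar c)$ the last two terms contribute $-P$ and $i\chi(a,b,\bar c)=P/2$. Therefore
\[P=-2(d\alpha\wedge\omega)(a,b,\bar c)=-2i\big(a(\alpha)g(b,\bar c)-b(\alpha)g(a,\bar c)\big).\]

Note that $g(w,a)=-i\,a(\alpha)$. Both sides of \eqref{F1} are real, and vanish when $X$ and $Y$ have the same type. For $X=a$ and $Y=\bar c$ both lie in $\D^{0,1}$ and have scalar product $-P$ with $b$. This proves \eqref{F1}. The values of $\chi$ found above show that
\[\chi=-\alpha\psi(\cdot,\cdot,\phi\,\cdot)-g(w,\cdot)\wedge\omega,\]
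which is \eqref{F2}. Substituting \eqref{F1} and \eqref{F2} in \eqref{DA} gives \eqref{F3}.
\end{proof}

\begin{proposition}\label{Dpsi}
For every complex horizontal vector $X$,
\begin{align}
(\nD_X\psi)(a,b,\bar c)&=-\tfrac i2\,g(\psi_ab,\psi_X\bar c),\label{Dpsi1}\\
(\nD_{\bar e}\psi)(a,b,c)&=-2i\alpha\,\mathfrak S_{a,b,c}\,g(\bar e,a)K(b,c).\label{Dpsi2}
\end{align}
\end{proposition}
\begin{proof}
Extend $a,b,\bar c$ to local sections of the same types. Differentiating $\phi\bar c=-i\bar c$ shows that the $(1,0)$-part of $\nD_X\bar c$ is $\frac i2\psi_X\bar c$. Since $\psi$ has type $(3,0)+(0,3)$, the left-hand side of \eqref{Dpsi1} equals $-\psi(a,b,\nD_X\bar c)$, and \eqref{Dpsi1} follows.

In particular, \eqref{Dpsi1} vanishes for $X\in\D^{1,0}$. Hence $d\psi(\bar e,a,b,c)=(\nD_{\bar e}\psi)(a,b,c)$. By \eqref{exterior}, on horizontal vectors
\[d\psi=-d\eta\wedge K=2(\alpha\omega-H)\wedge K.\]
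The forms $H$ and $K$ vanish on $(\bar e,a)$, while $\omega(\bar e,a)=-ig(\bar e,a)$. This gives \eqref{Dpsi2}.
\end{proof}

\section{Nearly Sasakian manifolds}
Here $\alpha=1$ and the signature is still arbitrary. The operator $h^2$ need not be diagonalizable a priori, so we avoid any spectral decomposition.

\begin{proposition}\label{nilpotent}
On a nearly Sasakian manifold of dimension $2n+1>5$ one has $h^2=0$, and $\phi_0=\phi-h=-\nabla\xi$ defines a Sasakian structure $(\phi_0,\xi,\eta,g)$. In particular, $\eta$ is a contact form.
\end{proposition}
\begin{proof}
Since $v=w=0$, equations \eqref{F1} and \eqref{F3} give
\[\psi(X,Y,hZ)=0,\qquad \nD_XA=0,\qquad \nD_Xh=\psi_X\]
for horizontal $X,Y,Z$. We differentiate the first identity along $\bar e$ and put $Z=\bar e$. As $\psi_{\bar e}\bar e=0$, the result is $(\nD_{\bar e}\psi)(a,b,h\bar e)=0$. Now we apply \eqref{Dpsi2} with $c=h\bar e$. Using $g(\bar e,h\bar e)=0$ and $K(h\bar e,a)=-ig(h^2\bar e,a)$, we obtain
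\[g(\bar e,a)\,g(h^2\bar e,b)=g(\bar e,b)\,g(h^2\bar e,a).\]
Thus every vector of $\D^{0,1}$ is an eigenvector of $h^2$, and at each point $h^2$ is a scalar on $\D^{0,1}$.

Suppose that this scalar is not zero at some point. Near that point $h$ is invertible on $\D$, so $\psi=0$ and the right-hand side of \eqref{Dpsi2} vanishes. Given $b$ and $c$, since $n\geq3$ we can choose $\bar e\neq0$ orthogonal to both, and then $a$ with $g(\bar e,a)=1$. It follows that $K(b,c)=0$. Hence $k=0$, a contradiction. Therefore $h^2=0$.

Consequently $\phi_0^2=\phi^2$, and $(\phi_0,\xi,\eta,g)$ is an almost contact metric structure. Since $\phi_0=-A$, we have $\nD_X\phi_0=0$ for $X\in\D$ and $\nabla_\xi\phi_0=0$. Moreover, $(\nabla_X\phi_0)\xi=\phi_0^2X$ for all $X$. These three identities together are the Sasakian condition.
\end{proof}

The \emph{support} of a $3$-form $\Omega$ at a point is the span $L$ of the vectors $\Omega_ZZ'$. It is totally isotropic if and only if $\Omega_Z\Omega_{Z'}=0$ for all $Z,Z'$. The passage from Killing forms to forms on the cone used below follows \cite[Section 4]{Semmelmann}.

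\begin{theorem}\label{cone}
The nearly Sasakian structures $(\phi,\xi,\eta,g)$ on a manifold $M$ of dimension greater than five are in bijection with the pairs consisting of
\begin{itemize}
\item[$(a)$] a Sasakian structure $(\phi_0,\xi,\eta,g)$ on $M$;
\item[$(b)$] a parallel real $3$-form $\Omega$ on its cone, of type $(3,0)+(0,3)$ and with totally isotropic support.
\end{itemize}
The bijection is given by $\phi=\phi_0+\Omega_\zeta|_{r=1}$, and $\phi$ is Sasakian if and only if $\Omega=0$.
\end{theorem}
\begin{proof}
For a skew-symmetric endomorphism $h$ of $TM$, define $\hat h$ on the cone by $\hat hX=rhX$ and $\hat h\zeta=0$. By \eqref{coneLC},
\begin{equation}\label{lift}
\hn_\zeta\hat h=\hat h,\qquad (\hn_Z\hat h)Z=r(\nabla_Xh)X\quad\text{for } Z=X+f\zeta.
\end{equation}

Let $\phi=\phi_0+h$ be nearly Sasakian, with $\phi_0$ as in Proposition~\ref{nilpotent}. Both $\phi$ and $\phi_0$ satisfy \eqref{NS}, so $(\nabla_Xh)X=0$. By \eqref{lift} there is a $3$-form $\Omega$ on the cone with $\Omega_Z=\hn_Z\hat h$ and $\Omega_\zeta=\hat h$. It is closed, since $3\Omega$ is the differential of $\hat g(\hat h\cdot,\cdot)$. As $h^2=0$, the operator $h$ anticommutes with $\phi_0$, and so $\hat h$ anticommutes with $J$. Since $J$ is parallel, $\Omega$ and all the forms $\hn_Z\Omega$ have type $(3,0)+(0,3)$.

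In this paragraph $a,b,c,e$ are of type $(1,0)$ for $J$. We have
\[(\hn_{\bar e}\Omega)(a,b,c)=d\Omega(\bar e,a,b,c)=0.\]
The curvature of a pseudo-K\"ahler metric vanishes on $(e,a)$. Hence $(\hn_e\Omega)(a,b,c)=\hat g((\hn^2_{e,a}\hat h)b,c)$ is symmetric in $e,a$. It is also skew-symmetric in $a,b$, so it vanishes. Thus $\Omega$ is parallel.

Differentiating $\Omega_\zeta^2=0$ twice, with $\hn\zeta=I$, we get $\Omega_Z\Omega_{Z'}+\Omega_{Z'}\Omega_Z=0$. Replacing $Z$ by $JZ$ and using $\Omega_{JZ}=-J\Omega_Z=\Omega_ZJ$, we see that $\Omega_Z$ and $\Omega_{Z'}$ also commute. Hence $\Omega_Z\Omega_{Z'}=0$.

Conversely, take a pair as in $(a)$ and $(b)$, and put $\hat h=\Omega_\zeta$. Then $\hat h\zeta=0$ and $\hn_Z\hat h=\Omega_Z$. In particular $\Lie_\zeta\hat h=\hn_\zeta\hat h=\hat h$, so $\hat h=rh$ for a skew-symmetric endomorphism $h$ of $TM$. The assumptions on $\Omega$ give $h\xi=0$, $h\phi_0+\phi_0h=0$ and $h^2=0$, and \eqref{lift} gives $(\nabla_Xh)X=0$. Therefore $\phi=\phi_0+h$ is a nearly Sasakian structure.

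The two constructions are mutually inverse, because $\phi_0=-\nabla\xi$ and $\Omega_Z=\hn_Z\hat h$. Finally, $\phi$ is Sasakian exactly when $\phi=-\nabla\xi$, that is, when $h=0$.
\end{proof}

\begin{theorem}\label{signature}
Let $p+q\geq3$. If $p\leq1$ or $q\leq2$, then every nearly Sasakian manifold of signature $(2p+1,2q)$ is Sasakian. If $p\geq2$ and $q\geq3$, then the unit pseudo-sphere of signature $(2p+1,2q)$ carries a nearly Sasakian structure which is not Sasakian.
\end{theorem}
\begin{proof}
Suppose that the form $\Omega$ of Theorem~\ref{cone} is not zero at some point, and let $L$ be its support there. Then $L$ is $J$-invariant, and $L^\perp$ is the kernel of $\Omega$. So $\Omega$ induces a non-zero form of type $(3,0)+(0,3)$ on $T\widehat M/L^\perp$, whence $\dim_{\mathbb R}L\geq6$. But $L$ is totally isotropic for a metric of signature $(2p+2,2q)$. This forces $p\geq2$ and $q\geq3$.

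Assume now these inequalities, and endow $\mathbb C^{p+1}\times\mathbb C^q$ with the Hermitian form $\sum|z_j|^2-\sum|z'_j|^2$. Its unit pseudo-sphere is Sasakian, and the cone is the open set of vectors of positive square norm. The constant form
\[\Omega=\mathrm{Re}\,\big(d(z_1-z'_1)\wedge d(z_2-z'_2)\wedge d(z_3-z'_3)\big)\]
is not zero and has type $(3,0)+(0,3)$. Its support is
\[\{(z,z')\mid z_j=z'_j\text{ for }j\leq3,\text{ all other coordinates zero}\},\]
which is totally isotropic. Theorem~\ref{cone} gives the required structure.
\end{proof}

\section{Riemannian manifolds with conformal Killing fundamental form}
From now on $g$ is positive definite and $\alpha$ may vary. We begin with the structures that will turn out to be the only exceptions.

Let $N$ be a $5$-manifold with a Sasaki-Einstein $SU(2)$-structure, and let $\kappa>0$. Let $s,r,x$ be functions of $t$ on an open interval $\mathcal I$, with $s,r>0$, such that
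\begin{equation}\label{ODE}
s'=rx,\quad r'=-sx,\quad x'=-\kappa^2sr,\qquad s^2+r^2=1=x^2+\kappa^2s^2.
\end{equation}
These are the equations of the Jacobi functions $\mathrm{sn}$, $\mathrm{cn}$, $\mathrm{dn}$ of modulus $\kappa$. On $\mathcal I\times N\times\mathbb R$, with last coordinate $\tau$, we put
\begin{equation}\label{model}
\begin{gathered}
g=dt^2+s^2g_N+r^2d\tau^2,\qquad \eta=s^2\sigma+r^2d\tau,\qquad \xi=\xi_N+\partial_\tau,\\
\omega=sr\,(\sigma-d\tau)\wedge dt+s^2(-x\,\omega_1+\kappa s\,\omega_3).
\end{gathered}
\end{equation}

\begin{proposition}\label{examples}
Formulas \eqref{model} define an almost contact metric structure which satisfies \eqref{CK} with $V=x\xi$.
\end{proposition}
\begin{proof}
Put $u=\frac rs\xi_N-\frac sr\partial_\tau$. Then $\partial_t,u,\xi$ is an orthonormal frame of $F=E^\perp$, and
\[\phi u=\partial_t,\qquad \phi\,\partial_t=-u,\qquad \phi|_E=-xJ_1+\kappa sJ_3.\]
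Hence the structure is almost contact metric. The distribution $F$ is integrable with totally geodesic leaves. The field $\xi$ is Killing, and
\begin{equation}\label{detamodel}
d\eta=-2x\,sr\,(\sigma-d\tau)\wedge dt+2s^2\omega_1.
\end{equation}
So $\nabla\xi=-x\phi$ on $F$. Since $F\cap\D$ has rank two, $\nabla_W\phi$ is determined on $F$ by $(\nabla_W\phi)\xi=x\phi^2W$, and we find
\begin{equation}\label{WW}
(\nabla_W\phi)W=x\big(g(W,W)\xi-\eta(W)W\big)\qquad(W\in F).
\end{equation}

Let $Y\in E$. The warped product formulas and \eqref{SEcov} give
\[\nabla_Y\partial_t=\tfrac{rx}sY,\qquad \nabla_Yu=\tfrac rsJ_1Y,\qquad \nabla_Y\xi=J_1Y,\]
and the connection projected onto $E$ satisfies
\[\nE\phi=-dx\otimes J_1+\kappa\,ds\otimes J_3+\kappa s\,\sigma\otimes J_2.\]
Using \eqref{ODE}, we compute
\begin{align*}
(\nabla_{\partial_t}\phi)Y&=\kappa r(\kappa sJ_1+xJ_3)Y,&(\nabla_Y\phi)\partial_t&=-\kappa r(\kappa sJ_1+xJ_3)Y,\\
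(\nabla_u\phi)Y&=\kappa rJ_2Y,&(\nabla_Y\phi)u&=-\kappa rJ_2Y,\\
(\nabla_\xi\phi)Y&=\kappa sJ_2Y,&(\nabla_Y\phi)\xi&=-\kappa sJ_2Y-xY.
\end{align*}
Thus $(\nabla_W\phi)Y+(\nabla_Y\phi)W=-x\eta(W)Y$ for $W\in F$. The right-hand column and $\nE_Y\phi=0$ also give $(\nabla_Y\phi)Y=x\,g(Y,Y)\xi$. Adding these two identities to \eqref{WW}, we obtain \eqref{CK} for $X=W+Y$.
\end{proof}

Equation \eqref{F3} says that, transversally to $\xi$, the form $d\eta$ is a closed conformal Killing form. The normal forms for such tensors in \cite{HOY} suggested the shape of the metric in the next proposition, but they are not used in its proof.

\begin{proposition}\label{local}
Let $M^{2n+1}$, $n\geq2$, be a Riemannian almost contact metric manifold satisfying \eqref{CK}. If $d\alpha\neq0$ at a point, then $n=3$, and a neighbourhood of that point is homothetic to an open subset of one of the manifolds \eqref{model}.
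\end{proposition}
\begin{proof}
We work on a connected open set where $Q=g(v,v)>0$. Let $F$ be the span of $\xi,v,w$, and let $E=F^\perp$, which is not zero.

\emph{Step 1: the form $\psi$.} Taking $X=kY$ in \eqref{F1} gives $g(w,kY)Y+g(v,kY)\phi Y=0$ for all $Y\in\D$. Hence $kv=kw=0$, and $\phi,h,k,A$ preserve $E$ and $F$. Taking $X=v$ and $Y\in E$ gives $\psi_vkY=-Q\phi Y$. So $k$ and $h$ are invertible on $E$, and
\[\psi_v|_E=Qh^{-1},\qquad \psi_vv=\psi_vw=0,\qquad \psi_w=-\phi\psi_v.\]
Equation \eqref{F1} also shows that $\psi_XY\in F$ for $X,Y\in E$. We put $B=-Qh^{-2}$ on $E$. This operator is symmetric and positive definite, and it commutes with $\phi$ and $h$.

\emph{Step 2: the connection.} We differentiate $Av=-\alpha\phi v$ along $X\in\D$. By \eqref{F3} we obtain $h\nD_Xv=\alpha\psi_vX$. Hence the operator $\nD v$ on $\D$ preserves the span of $v,w$. It is symmetric, being the horizontal part of a Hessian, so it also preserves $E$, where it equals $-\alpha B$. Moreover $\nD_Xw=\phi\nD_Xv-\psi_vX$. Thus
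\begin{equation}\label{shape}
\nabla_Y\xi=AY,\qquad \nabla_Yv=-\alpha BY,\qquad \nabla_Yw=BAY\qquad(Y\in E).
\end{equation}
We also have $\Lie_\xi v=0$ and $\Lie_\xi w=3kv=0$. It follows that $\nabla_WW'\in F$ for $W,W'\in\{\xi,v,w\}$, so $F$ is integrable with totally geodesic leaves.

Let $\nE$ be the connection $\nabla$ projected onto $E$. From \eqref{first}, \eqref{Ak}, \eqref{F2}, \eqref{F3} and Step~1 we get $\nE A=0$, $\nE_Yk=0$ for $Y\in E$, and
\begin{equation}\label{nEk}
\nE_\xi k=-Ak,\qquad \nE_vk=-\alpha Bk,\qquad \nE_wk=-BAk.
\end{equation}

\emph{Step 3: the dimension.} On $E$ the operator $A^2=h^2-\alpha^2I$ is negative definite and $\nE$-parallel. Choose one of its eigenbundles $E'$, with constant eigenvalue $-\rho^2$. After a homothety we may assume $\rho=1$. On $E'$ we have
\[h^2=k^2=-\lambda^2I,\quad B=\nu I,\qquad\text{where }\lambda=\sqrt{1-\alpha^2}>0,\quad \nu=Q/\lambda^2.\]
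The operators $J_1=A$, $J_2=k/\lambda$ and $J_3=J_1J_2$ are anticommuting complex structures on $E'$. We extend them by zero, and put
\[\theta=Q^{-1}g(w,\cdot),\qquad \sigma=\eta+\nu\theta,\qquad \varpi_i=\lambda^{-2}g(J_i\cdot,\cdot).\]
Since $v(\lambda)=-\alpha\nu\lambda$, equations \eqref{nEk} give
\[\nE J_1=0,\qquad \nE J_2=-\sigma\otimes J_3,\qquad \nE J_3=\sigma\otimes J_2.\]
So $d\varpi_i$ vanishes on three vectors of $E$. It also vanishes when two arguments lie in the integrable distribution $F$. For $W\in\{\xi,v,w\}$ and $Y,Z\in E$,
\[d\varpi_i(W,Y,Z)=g(\nE_W(\lambda^{-2}J_i)Y,Z)+\varpi_i(\nabla_YW,Z)+\varpi_i(Y,\nabla_ZW).\]
By \eqref{shape}, these terms cancel for $W=v$, while for $W=\xi,w$ the last two add up to $\sigma(W)\lambda^{-2}g([J_i,J_1]Y,Z)$. Therefore
\begin{equation}\label{dvarpi}
d\varpi_1=0,\qquad d\varpi_2=-3\sigma\wedge\varpi_3,\qquad d\varpi_3=3\sigma\wedge\varpi_2.
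\end{equation}
Differentiating the last equation, we get
\begin{equation}\label{key}
d\sigma\wedge\varpi_2=0.
\end{equation}
By \eqref{shape}, the restriction of $d\sigma$ to $E$ is $2g((I+\lambda^{-2}B)A\,\cdot,\cdot)$, which is nondegenerate. As $\varpi_2\neq0$, the rank of $E$ is less than $6$. The rank of $E'$ is a multiple of $4$, so $E=E'$ has rank $4$ and $n=3$.

\emph{Step 4: the normal form.} We have $d\eta=-2\alpha\,d\alpha\wedge\theta+2\lambda^2\varpi_1$. Further, $i_\xi d\theta=\Lie_\xi\theta=0$, the brackets with $v$ and $w$ preserve $E$ by Step~2, and $d\theta=2\varpi_1$ on $E$ by \eqref{shape}. Hence $d\theta=2\varpi_1+f\,d\alpha\wedge\theta$ for some function $f$. Evaluating $d^2\theta=0$ on $(v,Y,Z)$, with $Y,Z\in E$, gives $f=0$. With $m=\nu+\lambda^2$, we deduce
\[d\sigma=dm\wedge\theta+2m\varpi_1.\]
Since $\varpi_1\wedge\varpi_2=0$, contracting \eqref{key} with $w$ gives $(dm-w(m)\theta)\wedge\varpi_2=0$, and so $dm\wedge\theta=0$. Then $d\sigma=2m\varpi_1$, whence $dm\wedge\varpi_1=0$. Thus $m$ is a positive constant $\kappa^2$.

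The forms $\sigma$ and $\omega_i=\kappa^2\varpi_i$ now satisfy \eqref{SE}. The rank two distribution $F\cap\mathrm{Ker}(\sigma)$ is the common kernel of $\sigma$ and $d\sigma$, so it is integrable. It annihilates $\sigma$, the $\omega_i$ and their differentials, so these forms descend to a local leaf space $N$. The $\omega_i$ determine the $J_i$ and the metric $\kappa^2\lambda^{-2}g|_E$. Hence $N$ carries a Sasaki-Einstein $SU(2)$-structure.

The form $\sigma-\kappa^2\theta$ is closed, and we write it locally as $d\tau$. Put
\[x=\alpha,\qquad s=\lambda/\kappa,\qquad r=\sqrt\nu/\kappa.\]
These are functions of $\alpha$, and $Q=\kappa^4s^2r^2$. Define $t$ by $d\alpha=-\kappa^2sr\,dt$. Then \eqref{ODE} holds. The forms $dt,d\tau,\sigma$ are independent on $F$, so $M$ is locally identified with $\mathcal I\times N\times\mathbb R$. By \eqref{first} and \eqref{Ak}, $\phi=-\alpha J_1+\lambda J_3$ on $E$. Therefore
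\begin{gather*}
\eta=\sigma-\nu\theta,\qquad g=Q^{-1}d\alpha^2+Q\theta^2+\eta^2+g|_E,\\
\omega=d\alpha\wedge\theta+\lambda^2(-\alpha\varpi_1+\lambda\varpi_3).
\end{gather*}
Substituting $\theta=\kappa^{-2}(\sigma-d\tau)$, we obtain \eqref{model}.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
Let $M$ be a connected Riemannian almost contact metric manifold of dimension at least five. Its fundamental form is conformal Killing if and only if one of the following holds:
\begin{itemize}
\item[$(a)$] $M$ is nearly cosymplectic;
\item[$(b)$] $M$ is homothetic to a Sasakian manifold;
\item[$(c)$] $\dim M=5$ and $M$ is homothetic to a nearly Sasakian non-Sasakian manifold;
\item[$(d)$] $\dim M=7$ and a dense open subset of $M$ is locally homothetic to manifolds of the form \eqref{model}.
\end{itemize}
In particular, in dimension greater than seven, if the fundamental form is conformal Killing and not Killing, then $M$ is homothetic to a Sasakian manifold.
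\end{theorem}
\begin{proof}
The conditions are sufficient. For $(d)$ this follows from Proposition~\ref{examples} and continuity, since the conformal Killing equation is the vanishing of a tensor built from $\nabla\omega$.

Conversely, assume \eqref{CK}, so that $V=\alpha\xi$. If $\alpha=0$ we have $(a)$. If $\alpha$ is a non-zero constant, a homothety makes $M$ nearly Sasakian, and Theorem~\ref{signature} with $q=0$ gives $(b)$ or $(c)$.

Let $\alpha$ be non-constant. By Proposition~\ref{local}, it remains to prove that $U=\{d\alpha\neq0\}$ is dense. Consider the vector field $w-\alpha^2\xi$, which a homothety multiplies by a constant. On \eqref{model} we have $w=\kappa^2sr\,u$, and so
\[w-\alpha^2\xi=(\kappa^2-1)\xi_N-\partial_\tau.\]
Hence this field is Killing on $U$. It is also Killing on the interior of $M\setminus U$, and therefore on $M$. If $U$ were not dense, $\alpha$ would equal a constant $\alpha_0$ on some non-empty open set. The Killing field $w+(\alpha_0^2-\alpha^2)\xi$ would vanish there, hence everywhere. This would give $w=0$ on $M$, a contradiction.
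\end{proof}

Cases $(a)$ and $(c)$ are further described in \cite{CD,DDY}. Case $(d)$ cannot be excluded by assuming compactness.

\begin{proposition}\label{compact}
Let $N$ be the round sphere $S^5$. For $0<\kappa<1$ the structure \eqref{model} gives rise to a smooth structure on $S^7$, and for $\kappa>1$ to one on $S^6\times S^1$. These structures satisfy \eqref{CK} with non-constant $\alpha$.
\end{proposition}
\begin{proof}
Take $(s,r,x)=(\mathrm{sn},\mathrm{cn},\mathrm{dn})$ on the maximal interval $(0,t_0)$ where $s,r>0$. For $y\in S^5\subset\mathbb C^3$ put $z=sy$. For the standard $SU(2)$-structure of $S^5$, the forms
\begin{gather*}
\gamma=s^2\sigma=\mathrm{Im}\textstyle\sum_j\bar z_jdz_j,\qquad 2s^4\omega_1=|z|^2d\gamma-d|z|^2\wedge\gamma,\\
s^3\omega_3=\mathrm{Im}\,(z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2)
\end{gather*}
are smooth on $\mathbb C^3$. Where $x\neq0$, equations \eqref{ODE} and \eqref{detamodel} give
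\begin{gather}
\eta=\gamma+r^2d\tau,\qquad \omega=-\frac1{2x}\,d\eta+\frac{\kappa^2}x\,s^4\omega_1+\kappa s^3\omega_3,\label{smooth}\\
g=|dz|^2+\frac{1+\kappa^2r^2}{r^2x^2}\,(s\,ds)^2+r^2d\tau^2.\notag
\end{gather}
Here $r^2=1-|z|^2$, $x^2=1-\kappa^2|z|^2$ and $2s\,ds=d|z|^2$. So $\eta$, $\omega$ and $g$ extend smoothly across $z=0$, and $g$ remains positive definite.

If $\kappa>1$, then $r$ is bounded away from zero and $x$ decreases from $1$ to $-1$. The map $(t,y)\mapsto(x,z)$ identifies $(0,t_0)\times S^5$ with the ellipsoid $x^2+\kappa^2|z|^2=1$ minus the two points where $z=0$. Adding them and making $\tau$ periodic, we obtain $S^6\times S^1$.

If $\kappa<1$, put $\mu=\sqrt{1-\kappa^2}$. Then $x\geq\mu$ and $s$ increases from $0$ to $1$. We take $\tau$ modulo $2\pi/\mu$ and put $z_4=re^{i\mu\tau}$. Then $(z,z_4)$ identifies our manifold with the subset of $S^7\subset\mathbb C^4$ where $z\neq0$ and $z_4\neq0$. Since $r^2d\tau=\mu^{-1}\mathrm{Im}(\bar z_4dz_4)$, the forms \eqref{smooth} are smooth on $S^7$. Near $z_4=0$,
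\[g=s^2g_N+\frac{|dz_4|^2}{\mu^2}+\Big(\frac1{(1-r^2)(\mu^2+\kappa^2r^2)}-\frac1{\mu^2}\Big)dr^2.\]
The last coefficient is $r^2$ times a smooth function of $r^2$, so $g$ extends to a Riemannian metric on $S^7$.

In both cases the almost contact metric identities and \eqref{CK} extend by continuity, with $\alpha=x$.
\end{proof}

Following Gherghe \cite{Gherghe}, an almost contact metric manifold is called \emph{nearly trans-Sasakian of type $(\alpha,\beta)$} if, for two functions $\alpha$ and $\beta$,
\[(\nabla_X\phi)X=\alpha\big(g(X,X)\xi-\eta(X)X\big)-\beta\,\eta(X)\phi X.\]
The following result is an analogue of Marrero's theorem on trans-Sasakian manifolds \cite{Marrero}. A similar conclusion is reached in \cite{RMK} for a different class bearing the same name, which does not contain the nearly Sasakian non-Sasakian $5$-manifolds.

\begin{corollary}\label{trans}
A connected Riemannian nearly trans-Sasakian manifold of dimension greater than seven, for which $\alpha$ is not identically zero, is homothetic to a Sasakian manifold.
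\end{corollary}
\begin{proof}
We define $k,h,H,K$ as before and repeat the first part of the proof of Proposition~\ref{basic}, subtracting from $T$ the further term $\beta(\omega(X,Y)\eta(Z)-\eta(Y)\omega(X,Z))$. Again $h$ and $k$ anticommute with $\phi$, and $\nD_X\phi=\psi_X$ with $\psi$ of type $(3,0)+(0,3)$. In particular \eqref{Dpsi1} still holds. Now $\nabla\xi=-\alpha\phi+h-\beta\phi^2$, and
\[d\eta=2(H-\alpha\omega),\qquad d\omega=3\psi+\eta\wedge(3K+2\beta\omega).\]
Hence, on horizontal vectors,
\[3\,d\psi+2(H-\alpha\omega)\wedge(3K+2\beta\omega)=0.\]
We evaluate this on $(a,b,\bar c,\bar e)$. By \eqref{Dpsi1} and its conjugate, two of the four terms of $d\psi$ equal $\frac i2g(\psi_ab,\psi_{\bar c}\bar e)$ and the other two equal its opposite. The form $H\wedge K$ gives zero, because $K(a,b)=-iH(a,b)$ and $K(\bar c,\bar e)=iH(\bar c,\bar e)$. The forms $H\wedge\omega$ and $\omega\wedge K$ give zero by type. So $\alpha\beta\,\omega\wedge\omega=0$, that is, $\alpha\beta=0$.

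On a connected component of $\{\alpha\neq0\}$ we therefore have \eqref{CK}, and $\alpha$ is constant there by Proposition~\ref{local}. Such a component is then closed, so it is the whole manifold. Theorem~\ref{main} completes the proof.
\end{proof}

\begin{remark}
By Proposition~\ref{compact}, the bound on the dimension in Corollary~\ref{trans} and in the last assertion of Theorem~\ref{main} is sharp. This remains so if $M$ is compact and simply connected and $V$ has no zeros, since on $S^7$ we have $\alpha=(1-\kappa^2|z|^2)^{1/2}>0$. Positivity of the metric was used in Proposition~\ref{local}, and we make no claim about the classification of indefinite structures with non-constant $\alpha$.
\end{remark}

\end{document}
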